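\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ol}{\overline}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Direct Proof of the Pricing Theorems\\ for Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns item prices that lead two buyers to an allocation of maximum social welfare, whoever arrives first and however ties are broken. For matroid rank valuations, B\'erczi, Kakimura and Kobayashi showed how to find such prices if one matroid is a partition matroid or both are strongly base orderable. We give a short, elementary proof of both theorems, including their polynomial-time statements. The proof works in the two given matroids throughout. It needs no duals, minors, parallel extensions or matroid sums, and the existence of the prices follows from the basic properties of circuits and a two-coloring argument.
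\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about reaching an optimal allocation of indivisible items by posting prices. A seller attaches a price to each item of a finite set $S$. The buyers arrive one at a time, and each takes a bundle of the remaining items with the largest \emph{utility}, that is, value minus price. The seller controls neither the order of arrival nor the way ties are broken. She nevertheless wants the \emph{social welfare}, the sum of the buyers' values, to be as large as possible.

We consider two buyers, described by matroids $M_1=(S,\cB_1)$ and $M_2=(S,\cB_2)$ with base families $\cB_1,\cB_2$ and rank functions $r_1,r_2$. Given $p:S\to\bR$, a basis $X$ of a matroid is \emph{cheapest} if it minimizes $p(X):=\sum_{s\in X}p(s)$. D\"utting and V\'egh proposed the following in 2017, as reported in~\cite{BKK20}.

\begin{conjecture}\label{conj:bases}
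Suppose that $S$ is the disjoint union of a basis of $M_1$ and a basis of $M_2$. Then there is $p:S\to\bR$ such that, for $i=1,2$, the complement of every cheapest basis of $M_i$ is a basis of $M_{3-i}$.
\end{conjecture}

The corresponding statement for the valuations $r_1$ and $r_2$ makes no assumption on $S$~\cite{BKK20}. Let $\OPT$ be the maximum of $r_1(X_1)+r_2(X_2)$ over disjoint sets $X_1,X_2\subseteq S$.

\begin{conjecture}\label{conj:rank}
There is $p:S\to\bR$ with the following property for $i=1,2$. Whenever $X$ maximizes $r_i-p$ over the subsets of $S$, and $Y$ maximizes $r_{3-i}-p$ over the subsets of $S\setminus X$, we have $r_i(X)+r_{3-i}(Y)=\OPT$.
\end{conjecture}

\paragraph*{Previous work}

Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{Hsu} pointed out that Walrasian prices can lose welfare when buyers break their own ties. The former found optimal dynamic prices for unit-demand buyers, and optimal static prices for gross substitutes markets with a unique optimal allocation. Dynamic prices for several classes of multi-demand markets followed~\cite{BEF,BBS,PX}.

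B\'erczi, Kakimura and Kobayashi~\cite{BKK20} proved the two conjectures in the cases stated below. In the strongly base orderable case, they dualize $M_2$, add a parallel copy of every element, and take the sum of each resulting matroid with itself, checking that strong base orderability is preserved. Theorems of Krogdahl~\cite{Krogdahl} and of Davies and McDiarmid~\cite{DM} then show that an exchange digraph of the two sums is acyclic. Acyclicity passes to a second digraph, which defines the prices, and the prices are verified by induction along the greedy algorithm. Conjecture~\ref{conj:rank} needs a further reduction by deletion and contraction. We know of no simpler proof in the literature.

\paragraph*{Our results}

We give simpler proofs of the following two theorems of B\'erczi, Kakimura and Kobayashi. The first appears in~\cite{BKK20} for classes of size at most two with bound one, and for all partition matroids in the journal version~\cite{BKK21}. Our comparisons of proofs refer to the text of~\cite{BKK20}. In algorithmic statements, matroids are given by independence oracles.

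\begin{restatable}{theorem}{partitionthm}\label{thm:partition}
Conjectures~\ref{conj:bases} and~\ref{conj:rank} are true when $M_1$ is a partition matroid and $M_2$ is any matroid. Suitable prices can be found in polynomial time.
\end{restatable}

\begin{restatable}{theorem}{sbothm}\label{thm:sbo}
Conjectures~\ref{conj:bases} and~\ref{conj:rank} are true when $M_1$ and $M_2$ are strongly base orderable. Suitable prices can be found in polynomial time, provided that in each of the two matroids an exchange bijection for two given bases can be found in polynomial time.
\end{restatable}

We keep the plan of~\cite{BKK20}, which is to choose an extremal pair of bases and obtain the prices by topological sorting. Two observations make the auxiliary matroids unnecessary. First, the only obstacle to pricing a pair of bases is a set of items that the two buyers could trade. Such a trade directly yields two bases of $M_1$ and two bases of $M_2$ with the \emph{same} symmetric difference. One exchange bijection in each given matroid then suffices to improve the pair. Second, if complementation is replaced by symmetric difference with a fixed set, and all of $S$ is sorted at once, then the same prices serve for both conjectures.

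The individual devices are classical. Lemma~\ref{lem:trade} is the usual exchange graph argument, and includes a proof of the easy case of Krogdahl's theorem in which the matching is induced. Two-coloring the union of two matchings is the idea behind the theorem of Davies and McDiarmid; see~\cite[Theorem~42.13]{Schrijver}. The improvement step for partition matroids is essentially that of~\cite{BKK20}.

\paragraph*{Paper organization}

Section~\ref{sec:prelim} contains the definitions and two lemmas valid for all matroids. Section~\ref{sec:part} proves Theorem~\ref{thm:partition}, Section~\ref{sec:sbo} proves Theorem~\ref{thm:sbo}, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basic notation}

We write $X+y$ for $X\cup\{y\}$, $X-x$ for $X\setminus\{x\}$, and $X\sd Y$ for the symmetric difference of $X$ and $Y$. A \emph{perfect matching} on a set is a partition of that set into pairs.

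\paragraph*{Matroids}

We use the following elementary facts~\cite{Oxley}. Every element of a circuit is spanned by the other elements of that circuit. A set that spans a basis and has the same size is itself a basis. If $X\in\cB_i$ and $y\notin X$, then $X+y$ contains a unique circuit of $M_i$. This circuit contains $y$, and we denote it by $C_i(X,y)$. Its other elements are the $x\in X$ with $X-x+y\in\cB_i$.

A \emph{partition matroid} is given by a partition of $S$ into classes $S_1,\dots,S_q$ and integers $0\le k_j\le|S_j|$. Its bases are the sets having exactly $k_j$ elements in $S_j$ for every $j$.

A \emph{trade} for $A\in\cB_1$ and $B\in\cB_2$ is a nonempty set $W\subseteq A\sd B$ such that $A\sd W\in\cB_1$ and $B\sd W\in\cB_2$.

\begin{lemma}\label{lem:trade}
Given $A\in\cB_1$ and $B\in\cB_2$, one can find in polynomial time either a trade for $A$ and $B$, or prices $p:S\to(0,1)$ under which $A$ and $B$ are the unique cheapest bases of $M_1$ and $M_2$, respectively.
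\end{lemma}

\begin{proof}
Form a digraph on $S$ as follows. For each $y\notin A$, draw an arc to $y$ from every element of $C_1(A,y)-y$. For each $y\notin B$, draw an arc to $y$ from every element of $C_2(B,y)-y$.

If the digraph is acyclic, give the $k$th element of a topological order the price $k/(|S|+1)$. Suppose that $X\in\cB_1$ contains some $y\notin A$. As $X-y$ does not span $y$, it fails to span some $x\in C_1(A,y)-y$, and then $X-y+x$ is a cheaper basis. So $A$ is the unique cheapest basis of $M_1$. The same argument applies to $B$.

Otherwise, let $W$ be the vertex set of a shortest directed cycle. No arc ends in $A\cap B$ and none starts outside $A\cup B$, so $W\subseteq A\sd B$. By the definition of the arcs, the cycle alternates between $A\setminus B$ and $B\setminus A$, and hence $|A\sd W|=|A|$. Let $x\in W\cap A$, and let $y$ be its successor on the cycle. A shortest cycle has no chord, so $x$ is the only element of $W\cap A$ in $C_1(A,y)$. Thus $C_1(A,y)-x\subseteq A\sd W$, and $A\sd W$ spans $x$ in $M_1$. It follows that $A\sd W$ spans $A$, so $A\sd W\in\cB_1$. By symmetry, $B\sd W\in\cB_2$.

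Building the digraph takes $O(|S|^2)$ oracle calls, and a topological order or a shortest cycle can be found in polynomial time.
\end{proof}

\paragraph*{Strongly base orderable matroids}

An \emph{exchange bijection} for two bases $X,Y$ of a matroid is a bijection $f:X\to Y$ such that $(X\setminus U)\cup f(U)$ is a basis for all $U\subseteq X$. The matroid is \emph{strongly base orderable} if any two of its bases have one. If $f(x)\in X$, then $f(x)=x$, since otherwise $X-x+f(x)$ would be too small to be a basis. So $f$ fixes $X\cap Y$ and maps $X\setminus Y$ onto $Y\setminus X$. Taking the pairs $\{x,f(x)\}$ for $x\in X\setminus Y$, we get the form of the definition that we use.
\begin{itemize}
\item[$(*)$] There is a perfect matching on $X\sd Y$ such that adding to $X\cap Y$ one element from each pair, chosen arbitrarily, gives a basis.
\end{itemize}

\paragraph*{Market model}

For the rest of the paper, fix $H_1\in\cB_1$ and $H_2\in\cB_2$ with $|H_1\cup H_2|$ maximum. Edmonds' matroid partition algorithm finds in polynomial time independent sets of $M_1$ and $M_2$ whose union is largest (see~\cite[Chapter~42]{Schrijver}), and extending them to bases gives $H_1$ and $H_2$. We need this algorithm only for the claims about running time. Put
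\[
T:=H_1\sd H_2 \qquad\text{and}\qquad \ol{X}:=X\sd T \quad\text{for } X\subseteq S .
\]
The \emph{good} bases of $M_i$ are the members of
\[
\cG_i:=\{X\in\cB_i \mid \ol{X}\in\cB_{3-i},\ X\setminus T=H_1\cap H_2\}.
\]
Note that $H_i\in\cG_i$, and that $A\sd B\subseteq T$ whenever $A\in\cG_1$ and $B\in\cG_2$.

\begin{lemma}\label{lem:good}
Let $p:S\to(0,1)$ be such that every cheapest basis of $M_i$ lies in $\cG_i$, for $i=1,2$. Then $p$ is as required in Conjectures~\ref{conj:bases} and~\ref{conj:rank}.
\end{lemma}

\begin{proof}
Under the hypothesis of Conjecture~\ref{conj:bases}, we have $|H_1\cup H_2|=|S|=|H_1|+|H_2|$. Hence $T=S$ and $\ol X=S\setminus X$, which gives the first assertion.

For the second, note that $\OPT\le|H_1\cup H_2|$, because maximal independent subsets of two disjoint bundles extend to bases. Since $0<p<1$, a buyer gains by dropping an item that does not contribute to her rank, and by adding one that raises it. She therefore takes a maximal independent subset of the available items. So if buyer $i$ comes first, she takes a cheapest basis $X\in\cG_i$, and the welfare is
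\[
|X|+r_{3-i}(S\setminus X)\ \ge\ |X|+|\ol X\setminus X|\ =\ |X\cup\ol X|\ =\ |H_1\cup H_2|\ \ge\ \OPT. \qedhere
\]
\end{proof}

By Lemmas~\ref{lem:trade} and~\ref{lem:good}, it remains to find $A\in\cG_1$ and $B\in\cG_2$ that have no trade.

\section{Partition matroids}\label{sec:part}

When $M_1$ is a partition matroid, it is enough to apply a trade to one of the two bases.

\partitionthm*

\begin{proof}
Choose $A\in\cG_1$ and $B\in\cG_2$ with $|A\sd B|$ minimum, and suppose that they have a trade $W$. Since $W\subseteq A\sd B\subseteq T$, the bases $A$ and $\ol B$ of $M_1$ agree on $W$. In each class, taking the symmetric difference with $W$ therefore changes the number of elements of $A$ and of $\ol B$ by the same amount. This amount is zero, as $A\sd W\in\cB_1$. Hence $\ol{B\sd W}=\ol B\sd W\in\cB_1$, and so $B':=B\sd W\in\cG_2$. But $A\sd B'=(A\sd B)\setminus W$, a contradiction.

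To compute the prices, start from $(A,B)=(H_1,H_2)$, and replace $B$ by $B'$ as long as Lemma~\ref{lem:trade} returns a trade. Each step decreases $|A\sd B|$, so the lemma returns prices after at most $|S|$ steps.
\end{proof}

\section{Strongly base orderable matroids}\label{sec:sbo}

We make the same extremal choice, but now use a trade to rebuild both bases.

\sbothm*

\begin{proof}
Choose $A\in\cG_1$ and $B\in\cG_2$ with $|A\sd B|$ minimum, and suppose that they have a trade $W$. The two pairs of bases
\[
A\sd W,\ \ol B\ \in\cB_1 \qquad\text{and}\qquad B\sd W,\ \ol A\ \in\cB_2
\]
have the same symmetric difference $Z:=T\sd A\sd B\sd W$. Since $W\subseteq A\sd B\subseteq T$, we have $Z=(T\setminus(A\sd B))\cup W$, and in particular $W\subseteq Z\subseteq T$. The members of each pair agree outside $Z$, so the intersections of the two pairs are
\begin{equation}\label{eq:outside}
A\setminus Z=\ol B\setminus Z \qquad\text{and}\qquad B\setminus Z=\ol A\setminus Z .
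\end{equation}

Applying $(*)$ to the two pairs gives two perfect matchings on $Z$. A cycle in their union alternates between them, so the union is bipartite. Let $R$ and $R'$ be its color classes. Each of them contains exactly one end of every edge of both matchings. By $(*)$,
\begin{align*}
A'&:=(A\setminus Z)\cup R\in\cB_1, & (A\setminus Z)\cup R'&\in\cB_1,\\
B'&:=(B\setminus Z)\cup R\in\cB_2, & (B\setminus Z)\cup R'&\in\cB_2 .
\end{align*}
By \eqref{eq:outside} and $Z\subseteq T$, the sets on the right are $\ol{B'}$ and $\ol{A'}$, respectively. Moreover, $A'$ and $B'$ agree with $A$ and $B$ outside $T$. Hence $A'\in\cG_1$ and $B'\in\cG_2$. But $A'\sd B'=(A\sd B)\setminus Z=(A\sd B)\setminus W$, a contradiction.

To compute the prices, start from $(A,B)=(H_1,H_2)$, and replace $(A,B)$ by $(A',B')$ as long as Lemma~\ref{lem:trade} returns a trade. There are at most $|S|$ steps. Besides the lemma, each step needs one exchange bijection in $M_1$, one in $M_2$, and a two-coloring.
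\end{proof}

\section{Conclusion}\label{sec:conc}

Both pricing theorems of B\'erczi, Kakimura and Kobayashi follow from one dichotomy: two bases can be made uniquely cheapest by common prices, or else they have a trade. The assumptions on the matroids enter only in turning a trade into a closer pair of good bases. We do not know how to carry out this step for arbitrary matroids, and we do not settle the general conjectures. The reductions from weighted to unweighted problems in~\cite{BKK20} are separate results, which we have neither used nor reproved.

\end{document}
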